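\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\ganz}{{\mathbb Z}}
\newcommand{\Exp}{{\mathbb E}}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks

\begin{document}

\sloppy
\title[The semi-fractional Gr\"unwald-Letnikov formula]{A short proof of the semi-fractional Gr\"unwald-Letnikov formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semi-fractional derivatives are, up to sign, the generators of one-sided semistable L\'evy processes. Kern, Lage and Meerschaert represented them by a Gr\"unwald-Letnikov type formula, using a series expansion of the L\'evy exponent and Fourier inversion. We prove this formula by one summation by parts and one application of dominated convergence. The proof gives convergence at every point and needs less regularity. We also give short derivations of the series expansion and of the corresponding formula of order one.
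\end{abstract}

\maketitle

\section{Introduction}

Fractional derivatives of order $\alpha\in(0,2)\setminus\{1\}$ govern the densities of stable L\'evy processes, and the resulting diffusion equations are commonly discretized through the Gr\"unwald-Letnikov formula
\begin{equation}\label{classical}
\frac{\partial^\alpha}{\partial x^\alpha}f(x)=\lim_{h\downarrow0}h^{-\alpha}\sum_{j=0}^\infty\binom{\alpha}{j}(-1)^jf(x-jh);
\end{equation}
see \cite{MS,SKM}. For a semistable process the tail $r^{-\alpha}$ of the L\'evy measure is replaced by $r^{-\alpha}\theta(\log r)$ with a periodic function $\theta$. Kern, Lage and Meerschaert \cite{KLM} used the corresponding generators to define semi-fractional derivatives. Their central result, Theorem 4.4 in \cite{KLM}, extends \eqref{classical} to these operators, with one difference of complex order for each Fourier mode of $\theta$. (We follow the numbering of the arXiv version.)

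The proof in \cite{KLM} takes place in Fourier space. The log-characteristic function is first expanded in a series, by means of regularized oscillatory integrals, Stirling's formula on vertical lines and, for $\alpha>1$, the Fourier series of an auxiliary periodic function. Then the Fourier transforms of the differences are shown to converge, and the transform is inverted. Kern and Lage \cite{KL} later used the formula to obtain an approximation by generalized Sibuya distributions, quoting it from \cite{KLM}. Semi-fractional calculus is developed further in the thesis \cite{Lage}. Gr\"unwald type schemes for more general one-sided L\'evy generators, based on convolution quadrature \cite{Lub}, are studied in \cite{BKT}.

Our goal is a proof that needs none of these steps. Summation by parts turns a difference of complex order $z$ into the integral of $f'$ against a step function. This step function tends to $y^{-z}$, and it is bounded by $Cy^{-\Re z}$ with a constant that does not depend on the imaginary part of $z$. Dominated convergence then handles all Fourier modes at once, for $\alpha<1$ and $\alpha>1$ alike. Summation by parts is the classical way to treat a single real order on a bounded interval. It goes back to Letnikov \cite{Let} and is presented in \cite[Section 2.2]{Pod}. What we add is the observation that a single such step, together with the uniform bound, gives the whole semi-fractional formula.

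Section 2 recalls the definitions, and Section 3 proves the formula. The later sections are not needed for this proof and treat the companion results of \cite{KLM}. In Section 4 the series for the log-characteristic function is obtained from Parseval's identity. Section 5 gives the Gr\"unwald-Letnikov formula for $\alpha=1$, and Section 6 records the connection with diffusion equations.

\section{Semi-fractional derivatives}

Throughout we fix $c>1$ and $\alpha\in(0,2)$, and we write
$$T:=\frac{\log c}{\alpha},\qquad \tilde c:=\frac{2\pi}{T},\qquad z_k:=\alpha-ik\tilde c\quad(k\in\ganz).$$

\begin{defi}
A $T$-periodic function $\theta:\rr\to(0,\infty)$ is {\it admissible} if $r\mapsto r^{-\alpha}\theta(\log r)$ is non-increasing. It is {\it smooth} if, in addition, it is continuous and piecewise continuously differentiable.
\end{defi}

An admissible function is bounded. Taken right-continuous, it determines a L\'evy measure $\phi$ on $(0,\infty)$ by $\phi(r,\infty)=r^{-\alpha}\theta(\log r)$. If $\theta$ is smooth, its Fourier coefficients satisfy $\sum k^2|c_k|^2<\infty$ because $\theta'$ is bounded. By the Cauchy-Schwarz inequality we then have
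\begin{equation}\label{Fseries}
\theta(u)=\sum_{k\in\ganz}c_ke^{ik\tilde cu}\quad\text{ for all }u\in\rr,\qquad\sum_{k\in\ganz}|c_k|<\infty.
\end{equation}

\begin{defi}[\cite{KLM}]\label{sfd}
The {\it positive semi-fractional derivative} of $f$ is given by the generator form
$$\frac{\partial^\alpha f}{\partial_{c,\theta}x^\alpha}(x):=\begin{cases}
\int_{0}^\infty\big(f(x)-f(x-y)\big)\,d\phi(y) & \text{ if }\alpha<1,\\[1ex]
\int_{0}^\infty\big(f(x-y)-f(x)+f'(x)\sin y\big)\,d\phi(y) & \text{ if }\alpha=1,\\[1ex]
\int_{0}^\infty\big(f(x-y)-f(x)+f'(x)\,y\big)\,d\phi(y) & \text{ if }\alpha>1,
\end{cases}$$
whenever the integral converges absolutely. For $\alpha=1$ it is called the {\it Zolotarev semi-fractional derivative}. The {\it negative semi-fractional derivative} $\partial^\alpha f/\partial_{c,\theta}(-x)^\alpha$ at $x$ is the positive one of $u\mapsto f(-u)$ at $-x$.
\end{defi}

Let $\alpha\neq1$ and let $f$ be locally absolutely continuous. Fix $x\in\rr$, assume in case $\alpha>1$ that $f'(x)$ exists, and put
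$$g_x(y):=\begin{cases}f'(x-y) & \text{ if }\alpha<1,\\ f'(x)-f'(x-y) & \text{ if }\alpha>1.\end{cases}$$
In both cases the integrand in Definition \ref{sfd} equals $\int_0^yg_x(r)\,dr$. Hence, under the condition
\begin{equation}\label{cond}
\int_0^\infty|g_x(y)|\,y^{-\alpha}\,dy<\infty,
\end{equation}
Fubini's theorem shows that the derivative exists at $x$ and has the {\it Caputo form}
\begin{equation}\label{Caputo}
\frac{\partial^\alpha f}{\partial_{c,\theta}x^\alpha}(x)=\int_0^\infty g_x(y)\,y^{-\alpha}\theta(\log y)\,dy.
\end{equation}
All functions considered in \cite[Theorem 4.4]{KLM} satisfy this condition, by the following standard estimate.

\begin{lemma}\label{hyp}
Let $\alpha\neq1$. If $f\in L^1(\rr)$ has derivatives up to an order $n>\alpha+1$ and $f^{(n)}\in L^1(\rr)$, then \eqref{cond} holds for every $x\in\rr$.
\end{lemma}

\begin{proof}
An everywhere differentiable function with integrable derivative is absolutely continuous \cite[Theorem 7.21]{Rud}. So for $0\leq t\leq1$ Taylor's formula gives $f(x+t)=\sum_{l<n}f^{(l)}(x)t^l/l!$ up to an error of at most $\int_x^{x+1}|f^{(n)}|$. Integrate this against a polynomial $\eta$ with $\int_0^1\eta(t)t^l\,dt=\delta_{l,1}$ for $0\leq l<n$ to get
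$$|f'(x)|\leq\max_{[0,1]}|\eta|\int_x^{x+1}\big(|f(u)|+|f^{(n)}(u)|\big)\,du.$$
Thus $f'$ is bounded and integrable, which gives \eqref{cond} for $\alpha<1$. For $\alpha>1$ we have $n\geq3$, so that $g_x$ is bounded and $g_x(y)=O(y)$ as $y\downarrow0$.
\end{proof}

\section{The Gr\"unwald-Letnikov type formula}

\begin{defi}[\cite{KLM}]
Let $\alpha\neq1$ and let $\theta$ satisfy \eqref{Fseries}. Put $\omega_k:=c_k\Gamma(1-z_k)$ if $\alpha<1$ and $\omega_k:=-c_k\Gamma(1-z_k)$ if $\alpha>1$. The {\it semi-fractional difference} of a bounded function $f$ with step $h>0$ is
\begin{equation}\label{GLdiff}
{}_h\Delta^\alpha_{c,\theta}f(x):=\sum_{k\in\ganz}\omega_k\,h^{-z_k}\sum_{j=0}^\infty\binom{z_k}{j}(-1)^jf(x-jh).
\end{equation}
\end{defi}

Besides the functional equation, the only fact about the gamma function needed in this section is the Euler-Gauss limit \cite[Section 1.1]{AAR}
$$\Gamma(s)=\lim_{j\to\infty}\frac{j!\,j^s}{s(s+1)\cdots(s+j)},\qquad s\notin\{0,-1,-2,\ldots\}.$$
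Together with $|s+l|\geq|\Re s+l|$ it gives
\begin{equation}\label{Gauss}
\frac{\Gamma(j+1+s)}{j!\,j^s}\to1\quad\text{ and }\quad|\Gamma(s)|\leq|\Gamma(\Re s)|,
\end{equation}
the latter for $\Re s\notin\{0,-1,-2,\ldots\}$. For $\Re z<2$, $z\neq1$ and $j\geq0$ we define
$$b_j(z):=\frac{\Gamma(j+1-z)}{j!}=\Gamma(1-z)\binom{z-1}{j}(-1)^j,\qquad b_{-1}(z):=0,$$
and the step function
$$\kappa_{h,z}(y):=h^{-z}\,b_{\lfloor y/h\rfloor}(z),\qquad y>0.$$

\begin{lemma}\label{kernel}
Let $\alpha\in(0,2)$ and $z=z_k\neq1$.
\begin{enumerate}
\item[(a)] We have $\kappa_{h,z}(y)\to y^{-z}$ as $h\downarrow0$, and $|\kappa_{h,z}(y)|\leq Cy^{-\alpha}$ with a constant $C$ independent of $k$, $h$ and $y$.
\item[(b)] If $f$ is bounded and locally absolutely continuous, and if $\int_1^\infty|f'(x-y)|y^{-\alpha}\,dy<\infty$, then
$$\Gamma(1-z)\,h^{-z}\sum_{j=0}^\infty\binom zj(-1)^jf(x-jh)=\int_0^\infty f'(x-y)\,\kappa_{h,z}(y)\,dy.$$
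\item[(c)] For integers $J\geq0$ we have $\int_0^{(J+1)h}\kappa_{h,z}(y)\,dy=h^{1-z}b_J(z-1)/(1-z)$. In particular, $\int_0^\infty\kappa_{h,z}(y)\,dy=0$ if $\alpha>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{Gauss} we have $j^zb_j(z)\to1$, and the limit follows because $h\lfloor y/h\rfloor\to y$. For $\alpha\neq1$, \eqref{Gauss} also gives
$$|b_j(z)|\leq|b_j(\alpha)|\leq C(j+1)^{-\alpha}.$$
For $\alpha=1$, which is needed only in Section 5, the same final bound follows from $|b_j(z)|\leq1/j$ for $j\geq1$ and $|b_0(z)|=|\Gamma(2-z)/(1-z)|\leq1/\tilde c$. Now use $h(\lfloor y/h\rfloor+1)>y$.

(b) Pascal's rule reads
\begin{equation}\label{Pascal}
b_j(z)-b_{j-1}(z)=\Gamma(1-z)\binom zj(-1)^j.
\end{equation}
Summation by parts therefore yields
\begin{align*}
\Gamma(1-z)\sum_{j=0}^J\binom zj(-1)^jf(x-jh)
&=\sum_{j=0}^Jb_j(z)\int_{jh}^{(j+1)h}f'(x-y)\,dy\\
&\qquad+b_J(z)\,f(x-(J+1)h).
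\end{align*}
Multiply by $h^{-z}$ and let $J\to\infty$. The last term vanishes in the limit, and the integral converges absolutely by (a).

(c) By \eqref{Pascal} with $z-1$ in place of $z$ we have $b_j(z-1)-b_{j-1}(z-1)=(1-z)b_j(z)$. Sum over $j\leq J$. If $\alpha>1$, then $b_J(z-1)\sim J^{1-z}\to0$.
\end{proof}

\begin{theorem}\label{main}
Let $\alpha\in(0,2)\setminus\{1\}$ and let $\theta$ be an admissible function with \eqref{Fseries}, for instance a smooth one. Let $f$ be bounded and locally absolutely continuous. Then at every point $x$ satisfying \eqref{cond} the series in \eqref{GLdiff} converge and
\begin{equation}\label{GL}
\frac{\partial^\alpha f}{\partial_{c,\theta}x^\alpha}(x)=\lim_{h\downarrow0}\sum_{k\in\ganz}\omega_k\,h^{ik\tilde c-\alpha}\sum_{j=0}^\infty\binom{\alpha-ik\tilde c}{j}(-1)^jf(x-jh).
\end{equation}
In particular, \eqref{GL} holds for every $x\in\rr$ if $f\in L^1(\rr)$ is bounded, has derivatives up to an order $n>\alpha+1$, and $f^{(n)}\in L^1(\rr)$.
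\end{theorem}

\begin{proof}
Condition \eqref{cond} implies the integrability assumption in Lemma \ref{kernel}(b). By that identity, combined with Lemma \ref{kernel}(c) if $\alpha>1$, we may rewrite \eqref{GLdiff} term by term as
$${}_h\Delta^\alpha_{c,\theta}f(x)=\sum_{k\in\ganz}\int_0^\infty c_k\,g_x(y)\,\kappa_{h,z_k}(y)\,dy.$$
By Lemma \ref{kernel}(a) the integrand is bounded by $C|c_k|\,|g_x(y)|\,y^{-\alpha}$, which is integrable over $\ganz\times(0,\infty)$. Hence the series over $k$ converges absolutely, and dominated convergence gives
$$\lim_{h\downarrow0}{}_h\Delta^\alpha_{c,\theta}f(x)=\int_0^\infty g_x(y)\sum_{k\in\ganz}c_k\,y^{-z_k}\,dy=\int_0^\infty g_x(y)\,y^{-\alpha}\theta(\log y)\,dy.$$
This is the Caputo form \eqref{Caputo}. The last assertion follows from Lemma \ref{hyp}.
\end{proof}

\begin{remark}
The last assertion is Theorem 4.4 of \cite{KLM}, with ``every'' in place of ``almost every''. Applying it to $u\mapsto f(-u)$ gives the formula for the negative derivative, with $f(x+jh)$ in place of $f(x-jh)$.
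\end{remark}

\begin{remark}
The argument in \cite{KLM} uses the bound $c_k=O(k^{-2})$, which is stronger than smoothness. Indeed, for small $\varepsilon>0$ the function $\theta(u)=1+\varepsilon\sum_{l\geq1}l^{-2}2^{-l}\cos(2^l\tilde cu)$ is admissible and continuously differentiable, but violates this bound. No such bound is used in the present paper.
\end{remark}

\section{Semistable log-characteristic functions}

The log-characteristic function belonging to Definition \ref{sfd} is
\begin{equation}\label{psi}
\psi_\theta(\xi):=\int_0^\infty\big(e^{i\xi y}-1-i\xi\tau(y)\big)\,d\phi(y),
\end{equation}
where $\tau(y)=0$, $\sin y$ or $y$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Its series expansion reduces to a single Fourier mode by the standard device of periodization.

\begin{lemma}\label{termwise}
Let $\theta$ be smooth and admissible. Let $R$ be a measurable function with $|R(y)|\leq M\min\{y^{\alpha-\varepsilon},y^{\alpha+\varepsilon}\}$ for all $y>0$ and some $M,\varepsilon>0$. Then
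$$\int_0^\infty R\,d\phi=\sum_{k\in\ganz}c_k\,I_R(z_k),\quad\text{ where }\quad I_R(z):=z\int_0^\infty R(y)\,y^{-z-1}\,dy,$$
and the series converges absolutely.
\end{lemma}

\begin{proof}
The measure $\phi$ has density $y^{-\alpha-1}\rho(\log y)$, where $\rho=\alpha\theta-\theta'$ is bounded and has Fourier coefficients $z_kc_k$. The function $G(u):=\sum_{l\in\ganz}e^{-\alpha(u+lT)}R(e^{u+lT})$ is bounded and $T$-periodic. Substituting $y=e^u$ and using Parseval's identity, whose series converges absolutely, we get
$$\int_0^\infty R\,d\phi=\int_0^TG(u)\rho(u)\,du=\sum_{k\in\ganz}z_kc_k\int_0^TG(u)e^{ik\tilde cu}\,du.$$
The last integral equals $\int_0^\infty R(y)y^{-z_k-1}\,dy$.
\end{proof}

For a single mode we have the classical formula
\begin{equation}\label{Euler}
z\int_0^\infty\big(e^{-sy}-1+(m-1)sy\big)\,y^{-z-1}\,dy=-\Gamma(1-z)\,s^z,
\end{equation}
valid for $m\in\{1,2\}$, $m-1<\Re z<m$ and $\Re s\geq0$, with the principal branch and $0^z=0$. For $s>0$ it reduces to Euler's integral after $m$ integrations by parts. It extends to $\Re s\geq0$ because both sides are continuous there and holomorphic in the interior. Taking $s=\pm i$ gives
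\begin{equation}\label{sine}
z\int_0^\infty y^{-z-1}\sin y\,dy=\Gamma(1-z)\sin\frac{\pi z}2,\qquad0<\Re z<1.
\end{equation}
We now recover Theorems 3.1 and 3.4 of \cite{KLM}.

\begin{theorem}
Let $\theta$ be smooth and admissible and let $\xi\in\rr$. For $\alpha\neq1$ we have
$$\psi_\theta(\xi)=-\sum_{k\in\ganz}c_k\,\Gamma(1-z_k)\,(-i\xi)^{z_k},$$
and for $\alpha=1$, with $0\log0:=0$,
$$\psi_\theta(\xi)=-\sum_{k\neq0}c_k\,\Gamma(ik\tilde c)\Big((-i\xi)^{1-ik\tilde c}+i\xi\cos\Big(\frac\pi2\,ik\tilde c\Big)\Big)-c_0\,i\xi\log(-i\xi).$$
\end{theorem}

\begin{proof}
We may assume $\xi\neq0$. Apply Lemma \ref{termwise} to the integrand $R$ in \eqref{psi}. For $\alpha\neq1$ the value $I_R(z_k)$ is given by \eqref{Euler} with $s=-i\xi$. For $\alpha=1$ we have $R(y)=O(\min\{1,y^2\})$, so $I_R$ is holomorphic in $0<\Re z<2$. By \eqref{Euler} and \eqref{sine},
$$I_R(z)=-\Gamma(1-z)\Big((-i\xi)^z+i\xi\sin\frac{\pi z}2\Big)$$
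for $0<\Re z<1$, and hence for all $z\neq1$ in the larger strip. This gives the terms with $k\neq0$. Letting $z\to1$ gives $I_R(1)=-i\xi\log(-i\xi)$.
\end{proof}

\section{The Zolotarev derivative}

Let $\alpha=1$ and let $\theta$ be smooth and admissible. For $k\neq0$ put $\omega_{k,1}:=-c_k\Gamma(ik\tilde c)$ and $\omega_{k,2}:=c_k\Gamma(ik\tilde c)\cos(\frac\pi2ik\tilde c)$, and let $\gamma$ denote Euler's constant. The differences introduced in \cite{KLM} for this case are
\begin{align*}
{}^1_h\Delta_{c,\theta}f(x)&:=\sum_{k\neq0}\Big(\omega_{k,1}\,h^{-z_k}\sum_{j=0}^\infty\binom{z_k}j(-1)^jf(x-jh)+\omega_{k,2}f'(x)\Big),\\
{}^2_h\Delta_{c,\theta}f(x)&:=-c_0\gamma f'(x)+c_0\sum_{j=1}^\infty\frac1j\big(f'(x)1_{(0,1]}(jh)-f'(x-jh)\big).
\end{align*}
The next result contains Theorem 4.12 of \cite{KLM}.

\begin{theorem}
Let $f\in C^2(\rr)$ be bounded, with $f'(y)=O(|y|^{-\beta})$ as $y\to-\infty$ for some $\beta>0$. Then for every $x\in\rr$
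$$\frac{\partial^1f}{\partial_{c,\theta}x^1}(x)=\lim_{h\downarrow0}\big({}^1_h\Delta_{c,\theta}f(x)+{}^2_h\Delta_{c,\theta}f(x)\big).$$
\end{theorem}

\begin{proof}
Put $g(y):=f'(x)1_{(0,1]}(y)-f'(x-y)$, so that $|g(y)|\leq M\min\{y,y^{-\beta}\}$ for some $M>0$. With $R(y):=\sin y-\min\{y,1\}$, the integrand in Definition \ref{sfd} is $\int_0^yg(r)\,dr+f'(x)R(y)$. By Fubini's theorem,
\begin{equation}\label{Z1}
\frac{\partial^1f}{\partial_{c,\theta}x^1}(x)=\int_0^\infty\frac{g(y)}y\,\theta(\log y)\,dy+f'(x)\int_0^\infty R\,d\phi.
\end{equation}
By \eqref{sine} and analytic continuation, $I_R(z)=\Gamma(1-z)\sin\frac{\pi z}2-\frac1{1-z}$ in $0<\Re z<2$, with value $-\gamma$ at $z=1$. Thus Lemma \ref{termwise} gives
\begin{equation}\label{Z2}
\int_0^\infty R\,d\phi=-c_0\gamma+\sum_{k\neq0}\Big(\omega_{k,2}-\frac{c_k}{ik\tilde c}\Big),
\end{equation}
and in particular $\sum|\omega_{k,2}|<\infty$.

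By Lemma \ref{kernel}(b),
$${}^1_h\Delta_{c,\theta}f(x)=\sum_{k\neq0}\Big(c_k\int_0^\infty g\,\kappa_{h,z_k}\,dy+f'(x)\Big(\omega_{k,2}-c_k\int_0^1\kappa_{h,z_k}\,dy\Big)\Big).$$
With $J=\lfloor1/h\rfloor$, parts (a) and (c) of the same lemma show that $\int_0^1\kappa_{h,z_k}\,dy$ differs from $h^{1-z_k}b_J(z_k-1)/(ik\tilde c)$ by at most $Ch$. By \eqref{Gauss} the numerator has modulus at most $1$ and tends to $1$. Dominated convergence now yields
$${}^1_h\Delta_{c,\theta}f(x)\to\int_0^\infty\frac{g(y)}y\big(\theta(\log y)-c_0\big)\,dy+f'(x)\sum_{k\neq0}\Big(\omega_{k,2}-\frac{c_k}{ik\tilde c}\Big).$$
Finally, $\sum_{j\geq1}g(jh)/j=\int_0^\infty g(y_h)/y_h\,dy$ with $y_h=h\lceil y/h\rceil\geq y$, and this integrand is bounded by $M\min\{1,y^{-1-\beta}\}$. Hence
$${}^2_h\Delta_{c,\theta}f(x)\to-c_0\gamma f'(x)+c_0\int_0^\infty\frac{g(y)}y\,dy.$$
Adding the two limits and comparing with \eqref{Z1} and \eqref{Z2} completes the proof.
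\end{proof}

\section{Semi-fractional diffusion equations}

For completeness we include Theorem 5.1 of \cite{KLM}. Its proof is already short there, and the one below is essentially the same Fourier argument. Let $\theta_1,\theta_2$ be admissible and $v\in\rr$. Let $D_1,D_2$ be not both zero, with $D_1,D_2\leq0$ if $\alpha<1$ and $D_1,D_2\geq0$ if $\alpha\geq1$. Consider the semistable L\'evy process with $\Exp[e^{i\xi X_t}]=e^{t\psi(\xi)}$, where
$$\psi(\xi):=iv\xi+|D_1|\,\psi_{\theta_1}(\xi)+|D_2|\,\psi_{\theta_2}(-\xi).$$

\begin{theorem}
For $t>0$ the variable $X_t$ has a $C^\infty$ density $x\mapsto p(x,t)$, and
\begin{equation}\label{DE}
\frac{\partial p}{\partial t}=-v\,\frac{\partial p}{\partial x}+D_1\,\frac{\partial^\alpha p}{\partial_{c,\theta_1}x^\alpha}+D_2\,\frac{\partial^\alpha p}{\partial_{c,\theta_2}(-x)^\alpha}.
\end{equation}
\end{theorem}

\begin{proof}
The function $\Re\psi$ is continuous and satisfies $\Re\psi(c^{1/\alpha}\xi)=c\Re\psi(\xi)$. It is negative for $\xi\neq0$, since the L\'evy measure has infinite mass near the origin and so is not carried by a lattice. Hence $\Re\psi(\xi)\leq-\delta|\xi|^\alpha$ for some $\delta>0$, and
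$$p(x,t)=\frac1{2\pi}\int_\rr e^{-i\xi x+t\psi(\xi)}\,d\xi$$
is a $C^\infty$ density of $X_t$. By Definition \ref{sfd} and \eqref{psi}, the operators on both sides of \eqref{DE} multiply the integrand by $\psi(\xi)$. They may be applied under the integral sign, because the integrand in \eqref{psi} is bounded by $1+\xi^2$ times a $\phi$-integrable function of $y$.
\end{proof}

\end{document}
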